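\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bP}{\overline{\Phi}}

\begin{document}

\begin{frontmatter}

\title{Self-normalized Cram\'er type moderate deviations for martingales under polynomial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cram\'er type moderate deviations for self-normalized martingales are known when the conditional variance is exponentially concentrated. We show that polynomial conditions suffice. Consider stationary martingale differences driven by a Markov chain, with bounded conditional moments of order $2+\rho$ and nondegenerate conditional variances. If the $\beta$-mixing coefficients are $O(k^{-a})$ with $a>3\rho/4$, then the theorem of Jing, Shao and Wang holds with the same error and on the same range as for i.i.d.\ variables. For $\rho=1$ the relative error is $O((1+x)^3/\sqrt n)$ for $0\le x\le n^{1/6}$. The mixing coefficients need not be summable, and the standardized sum can lose its normal tail at levels of order $\sqrt{\ln n}$. The threshold $3\rho/4$ is sharp, and below it we find the exact exponent of the range. We also prove a version without the Markov property, for which the sharp threshold is $\rho$.
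\end{abstract}

\begin{keyword}
Martingales; Self-normalized sums; Cram\'er's moderate deviations; Markov chains; Polynomial mixing; Student's statistic
\MSC Primary 60G42; 60F10; Secondary 60J05; 62E20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d., centred and nondegenerate. Write $\bP=1-\Phi$ for the standard normal tail and
\[
S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad W_n=S_n\big/\sqrt{[S]_n},
\]
with $0/0=0$. By Cram\'er's theorem \cite{Cr38}, an exponential moment makes the tail of the standardized sum asymptotic to $\bP(x)$ for $x=o(n^{1/6})$. Shao \cite{S99} found that $W_n$ needs no exponential moment. Jing, Shao and Wang \cite{JSW03} then proved that $\EE|X_1|^{2+\rho}<\infty$, with $\rho\in(0,1]$, gives
\begin{equation}\label{JSW}
\frac{\PP(W_n\ge x)}{\bP(x)}=1+O\bigg(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}\bigg),\qquad 0\le x\le n^{\rho/(4+2\rho)}.
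\end{equation}

The extension of \eqref{JSW} to dependent observations was posed as an open problem in \cite{SZ17}. Under geometric decay of dependence, Chen, Shao, Wu and Xu \cite{CSWX16} and Gao, Shao and Shi \cite{GSS22} treated block statistics, with a slower rate and a shorter range. Jirak \cite{J26b} recently obtained the error $(1+x^3)/\sqrt n$ for $x\le cn^{1/12}$ under geometric decay and four moments, using a debiased block estimator of the variance. Polynomial rates are allowed in \cite{F20,FGLS20}, but for coefficients that are uniform over the past. They are also allowed in \cite{J26a}, where a polynomial range for the standardized sum requires dependence to be measured in an exponential Orlicz norm. For the usual coefficients, polynomial decay is known to be a real obstacle. The block statistics can fail at $x=C\sqrt{\ln n}$ \cite{CSWX16,J26b}, and bounded functions of polynomially mixing Markov chains can have polynomial deviation probabilities \cite{DGM18}.

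For martingale differences no blocks are needed, and $W_n$ itself is the natural statistic. Let $\langle S\rangle_n$ be the sum of the conditional variances. Fan, Grama, Liu and Shao \cite{FGLS19} assumed that $\langle S\rangle_n$ is almost surely close to a constant $B_n^2$. Fan and Shao \cite{FS23} relaxed this to
\begin{equation}\label{A1}
\PP\big(|\langle S\rangle_n-B_n^2|\ge yB_n^2\big)\le C\exp\{-y\delta_n^{-2}\},\qquad y>0,
\end{equation}
or to a Gaussian variant of it. Under \eqref{A1} and $\EE[|X_i|^{2+\rho}|\FF_{i-1}]\le(\gamma_nB_n)^\rho\EE[X_i^2|\FF_{i-1}]$, they showed that the ratio in \eqref{JSW} tends to one for $x=o(\min\{\gamma_n^{-\rho/(2+\rho)},\delta_n^{-1/2}\})$. For $\rho=1$ and $\gamma_n\asymp n^{-1/2}$, their error bound at fixed $x$ is of order $n^{-1/8}$ at best. Under polynomial mixing, \eqref{A1} may force $\delta_n^{-2}=O(\ln n)$; see Section \ref{queue}.

In these results self-normalization removes the exponential moments, while a (stretched) exponential or a uniform condition on the dependence remains. We show that for martingales this condition can be removed too. Suppose that the differences are driven by a stationary Markov chain with mixing coefficients $\beta(k)=O(k^{-a})$. Under a conditional moment and nondegeneracy assumption we prove, for every $b<a$, that
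\begin{equation}\label{intro}
\frac{\PP(W_n\ge x)}{\bP(x)}=1+O\bigg(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}+\frac{(1+x)^{3+2b}}{n^{b}}\bigg)
\end{equation}
as long as the error is bounded. Hence \eqref{JSW} holds unchanged when $a>3\rho/4$. We also show that it can fail for every $a<3\rho/4$. For general martingales, under an analogous polynomial condition, the range $o(n^{\rho/(4+2\rho)})$ is valid when $a>\rho$, and this threshold is sharp as well.

The exponents have a simple explanation. An excursion of the chain matters only if it lasts about $n/x^2$ steps. Under the conjugate measure such an excursion occurs with probability at most about $n(x^2/n)^{1+a}$. It can multiply the tail of a standardized sum by $e^{cx^2}$, but it multiplies the tail of $W_n$ by at most $x^2$. For a Markov chain the factor is only $x$, because the excursion does not remember the earlier part of the sum.

The proof is a Lindeberg replacement over excursions, with errors measured against an approximate martingale of size $\bP(x)$. The replacement method for martingales goes back to Bolthausen \cite{B82a} and, for large deviations, to Ra\v{c}kauskas \cite{R90}. The exponent $\lambda S_n-\lambda^2[S]_n/2$ and the removal of large observations come from \cite{S99,JSW03}. Integration over $\lambda$ is the method of mixtures \cite{DLS09}. We use Nummelin's splitting \cite{N78}, as Bolthausen \cite{B82b} did for the Berry--Esseen theorem. Steering the conditional variance to concentrate a martingale, as in our counterexamples, is an idea found in \cite{B82a,GPZ14}.

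Section \ref{main} states the results and Section \ref{appl} gives applications. Section \ref{prel} contains preliminary lemmas, and Sections \ref{pf1}--\ref{pf3} prove the three theorems. The letters $c$ and $C$ stand for positive constants that do not depend on $n$ or $x$ and may change at each occurrence. We write $Z$ for a standard normal variable and $\varphi$ for its density.

\section{Main results}\label{main}

Let $(X_i)_{i\ge1}$ be martingale differences for a filtration $(\FF_i)_{i\ge0}$, and define $S_n$, $[S]_n$ and $W_n$ as above. We use two conditions, in which $K\ge1$ is an integer.
\begin{description}
\item[(B1)] There is $\rho\in(0,1]$ such that, almost surely for all $i\ge0$,
\[
\EE\big[|X_{i+1}|^{2+\rho}\,\big|\,\FF_i\big]\le K,\qquad \EE\big[X_{i+1}^2+\dots+X_{i+K}^2\,\big|\,\FF_i\big]\ge 1/K.
\]
\item[(B2)] There are $a,\sigma>0$ and finite stopping times $0=T_0<T_1<\cdots$ such that, almost surely for all $k\ge1$ and $1\le j<l$,
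\[
\PP(T_1>k)\le Kk^{-a},\qquad \PP(T_{j+1}-T_j>k\,|\,\FF_{T_j})\le Kk^{-1-a},
\]
\[
\bigg|\EE\Big[\sum_{i=T_j+1}^{T_l}(X_i^2-\sigma^2)\,\Big|\,\FF_{T_j}\Big]\bigg|\le K.
\]
\end{description}
The first half of (B1) follows from the moment condition of \cite{FGLS19,FS23} when $\gamma_nB_n$ is bounded. Condition (B2) takes the place of \eqref{A1}. We call $(T_j,T_{j+1}]$ the $j$th \emph{cycle} and write $\tau_j=T_{j+1}-T_j$. The cycles need not be independent. The initial cycle may have a heavier tail, as it does for a stationary renewal process.

\begin{theorem}\label{th1}
Assume (B1) and (B2), and let $0<b<a$. Then for $0\le x\le\min\{n^{\rho/(4+2\rho)},n^{b/(4+2b)}\}$,
\[
\bigg|\frac{\PP(W_n\ge x)}{\bP(x)}-1\bigg|\le C\bigg(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}+\frac{(1+x)^{4+2b}}{n^{b}}\bigg)^{1/4},
\]
where $C$ depends only on $\rho,K,a,b,\sigma$. In particular, if $a>\rho$, the ratio tends to one uniformly for $0\le x=o(n^{\rho/(4+2\rho)})$.
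\end{theorem}

Now let $(Y_i)_{i\ge0}$ be a stationary Markov chain on a standard Borel space, with kernel $P$ and marginal law $\pi$. Its mixing coefficients are
\[
\beta(k)=\int\sup_B|P^k(y,B)-\pi(B)|\,\pi(dy).
\]
The martingale differences are \emph{driven by the chain} if $\FF_i=\sigma(Y_0,\dots,Y_i)$ and $X_i=\psi(Y_{i-1},Y_i)$ for a measurable $\psi$. Additional noise can be made part of the state. The following is our main result.

\begin{theorem}\label{th2}
Let $(X_i)$ satisfy (B1) and be driven by a stationary Markov chain with $\beta(k)=O(k^{-a})$. Let $0<b<a$. Then for $0\le x\le\min\{n^{\rho/(4+2\rho)},n^{b/(3+2b)}\}$,
\[
\bigg|\frac{\PP(W_n\ge x)}{\bP(x)}-1\bigg|\le C\bigg(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}+\frac{(1+x)^{3+2b}}{n^{b}}\bigg),
\]
where $C$ depends only on the chain, $\psi$, $\rho$ and $b$.
\end{theorem}

Both theorems apply to $-X_i$, and so they also cover the lower tail. For $b=3\rho/4$ the two upper limits on $x$ in Theorem \ref{th2} coincide. The second error term is then $(1+x)^{1+\rho/2}n^{-\rho/4}=O(1)$ times the first. This gives the following.

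\begin{corollary}\label{cor}
If $a>3\rho/4$ in Theorem \ref{th2}, then \eqref{JSW} holds.
\end{corollary}

The last theorem shows that the exponents $a/(3+2a)$ and $a/(4+2a)$ cannot be increased, even for bounded and conditionally symmetric differences. Put
\[
\mathcal M_n(\kappa)=\sup_{0\le x\le n^\kappa}\PP(W_n\ge x)/\bP(x).
\]

\begin{theorem}\label{th3}
(i) Let $0<a<3/4$ and $\kappa>a/(3+2a)$. There are martingale differences with $1/2\le X_i^2\le3/2$, driven by a stationary countable Markov chain with $\beta(k)=O(k^{-a})$, such that $\limsup_n\mathcal M_n(\kappa)=\infty$.

(ii) Let $0<a<1$ and $\kappa>a/(4+2a)$. For every large $n$ there are martingale differences with $1/2\le X_i^2\le3/2$ that satisfy (B1) and (B2), with $\sigma=1$ and $K$ independent of $n$, such that $\mathcal M_n(\kappa)\to\infty$.
\end{theorem}

Thus Corollary \ref{cor} is false for every $a<3\rho/4$, and the last assertion of Theorem \ref{th1}, which is uniform over the class of martingales considered there, is false for every $a<\rho$. We do not decide the boundary cases. Nor do we claim that the power $1/4$ in Theorem \ref{th1} is optimal.

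\begin{remark}\rm
Neither half of (B1) can simply be dropped. Let $\varepsilon_i$ be i.i.d., equal to $1$ with probability $0.9$ and to $-9$ otherwise. Put $X_i=\Theta_i\varepsilon_i$, with $(\Theta_i)$ independent of $(\varepsilon_i)$. At each step $\Theta_i$ is kept with probability $0.9$, and otherwise it is redrawn from the law $\PP(\Theta>y)=y^{-q}$, $y\ge1$, where $q>3$. Then $\beta(k)\le0.9^k$, and all moments of order less than $q$ are finite.

Take $k=\lceil x^2\rceil+1$. With probability at least $cn^{-3q}0.81^k$, the last $k$ observations all equal one number larger than $n^3$ and the earlier scales are at most $n$. Then $W_n\ge\sqrt k(1-C/n)\ge x$. Since $0.81>e^{-1/2}$, the ratio in \eqref{JSW} diverges at $x=C\sqrt{\ln n}$. So unconditional moments do not suffice, even under geometric mixing. The same failure occurs if $\Theta_i$ alternates between geometric stretches of ones and polynomially tailed stretches of zeros: consider $k$ observations equal to $1$ followed by zeros.
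\end{remark}

\section{Applications}\label{appl}

\subsection{Student's $t$-statistic}

Let $\mathcal T_n$ be the usual $t$-statistic of $X_1,\dots,X_n$. For $x\ge0$ one has $\{\mathcal T_n\ge x\}=\{W_n\ge x_n\}$, where $x_n=x\sqrt{n/(n+x^2-1)}$; see \cite{DLS09}. Here $x_n\le\max\{x,1\}$, and $\bP(x_n)/\bP(x)=1+O((1+x)^4/n)$ for $x\le n^{1/6}$. Hence Theorems \ref{th1} and \ref{th2} hold for $\mathcal T_n$. In particular, under the assumptions of Theorem \ref{th2} with $\rho=1$ and $a>3/4$,
\[
\frac{\PP(\mathcal T_n\ge x)}{\bP(x)}=1+O\bigg(\frac{(1+x)^3}{\sqrt n}\bigg),\qquad 0\le x\le n^{1/6}.
\]
No block length or long-run variance estimator is involved.

\subsection{Stationary martingale differences with persistent volatility}\label{queue}

Let $\varepsilon_i$ be i.i.d.\ with mean $0$, variance $1$ and $\EE|\varepsilon_1|^3<\infty$. Consider the stationary solution of
\[
X_i=\theta(Q_{i-1})\varepsilon_i,\qquad Q_i=\big(Q_{i-1}+g(\varepsilon_i)\big)^+,
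\]
where $\theta$ is measurable and lies between two positive constants, $\EE g(\varepsilon_1)<0$, and $\EE(g(\varepsilon_1)^+)^{1+a}<\infty$. The volatility is driven by the same noise as the martingale, so conditioning on it does not reduce the problem to the independent case.

The return time of $Q_i$ to the aperiodic atom $0$ has a moment of order $1+a$ \cite[Chapter 3]{G09}. Therefore the chain $(Q_i,\varepsilon_i)$ has $\beta(k)=O(k^{-a})$ \cite[Chapter II]{L92}. If $a>3/4$, Corollary \ref{cor} gives \eqref{JSW} with $\rho=1$. This includes $g(\varepsilon)=-\varepsilon-1$, with no further assumption on $\varepsilon_1$.

Self-normalization is essential here. Let $\varepsilon_1$ be normal, let $\theta(0)=1$ and $\theta=2$ elsewhere, and let $g(\varepsilon_1)$ be bounded below with a polynomial upper tail. Then $\sigma^2=\EE X_1^2<4$. With probability at least $n^{-C}$, $Q_0$ is so large that $Q_0,\dots,Q_n$ must all be positive. Thus
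\[
\PP(S_n\ge x\sigma\sqrt n)\ge n^{-C}\,\bP(x\sigma/2),
\]
which is much larger than $\bP(x)$ once $x$ is a large multiple of $\sqrt{\ln n}$. On the same event $\langle S\rangle_n=4n$, so \eqref{A1} can hold only with $\delta_n^{-2}=O(\ln n)$.

\section{Preliminary lemmas}\label{prel}

In Sections \ref{prel} and \ref{pf1} we assume (B1) and (B2), fix $0<b<a$, and take
\[
0\le x\le\min\{n^{\rho/(4+2\rho)},n^{b/(3+2b)}\}.
\]
This covers the ranges of both theorems. We rescale so that $\sigma=1$, and we assume that $n$ is large, since bounded $n$ can be absorbed into $C$. We may also assume that $a>\rho/2$. Otherwise replace $\rho$ by $2b$: condition (B1) persists, and the new first error term is dominated by the second. Put
\[
\bx=\max\{x,1\},\qquad \mu=\bx/\sqrt n,\qquad L=\lfloor(\mu\ln n)^{-2}\rfloor,
\]
\[
p=\bP(\bx),\qquad \delta=n\mu^{2+\rho}+nL^{-1-a}.
\]
Then $\mu\le n^{-1/3}$ and $p\asymp\bP(x)\asymp\bx^{-1}e^{-x^2/2}$. Moreover
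\begin{equation}\label{sizes}
n\mu^{2+\rho}=\frac{\bx^{2+\rho}}{n^{\rho/2}}\le1,\qquad nL^{-1-a}\le C\frac{\bx^{2+2b}}{n^{b}}\le C,
\end{equation}
because $\mu^{2(a-b)}$ absorbs the logarithms. Terms of size $e^{-cn}$ or $e^{-c(\bx\ln n)^2}$ are $O(p/n)$, hence $O(\delta p)$.

\begin{lemma}\label{low}
There is $c_0\in(0,1/4]$ such that $\PP([S]_{\lfloor n/2\rfloor}<2c_0n)\le Ce^{-cn}$.
\end{lemma}

\noindent\textbf{Proof.} Let $V=X_{i+1}^2+\dots+X_{i+K}^2$. By (B1), $\EE[V\wedge R\,|\,\FF_i]\ge1/(2K)$ for some constant $R$, so $\EE[e^{-V}|\FF_i]\le1-c$. Iterate over consecutive blocks and use Markov's inequality. \hfill$\Box$

\medskip
Fix $A=2\max\{c_0^{-1/2},K^{1/2}\}$, and write
\[
\xi_k(\lambda)=\lambda S_k-\lambda^2[S]_k/2,\qquad D_k(\lambda)=e^{\xi_k(\lambda)}.
\]

\begin{lemma}\label{tilt}
Let $0\le\lambda\le A\mu$, $0\le k\le n$, $B\in\FF_k$ and $R\ge4Kn$. Then
\[
\EE D_k(\lambda)\le C,\qquad \EE[D_n(\lambda);B]\le C\,\EE[D_k(\lambda);B],\qquad \EE D_k(\lambda)^2\le e^{C\mu^2k},
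\]
and $\EE[D_n(\lambda);[S]_n\ge R]\le CnR^{-1-\rho/2}$.
\end{lemma}

\noindent\textbf{Proof.} Since $|e^{y-y^2/2}-1-y|\le C|y|^{2+\rho}$, we have
\[
\gamma_i:=\EE\big[e^{\lambda X_i-\lambda^2X_i^2/2}\,\big|\,\FF_{i-1}\big]=1+O(\mu^{2+\rho}).
\]
By \eqref{sizes}, the martingale $D_k(\lambda)/(\gamma_1\cdots\gamma_k)$ is comparable to $D_k(\lambda)$. This gives the first two bounds. The third follows from $e^{2y-y^2}\le1+2y+Cy^2$.

Let $\PP_\lambda$ have density $D_n(\lambda)/(\gamma_1\cdots\gamma_n)$. Its one-step densities are at most $e^{1/2}/\gamma_i\le2$. So under $\PP_\lambda$ the conditional moments of $X_i$ of orders $2$ and $2+\rho$ are at most $2K$. On $\{[S]_n\ge R\}$ the martingale $\sum_{i\le n}(X_i^2-\EE_\lambda[X_i^2|\FF_{i-1}])$ is at least $R/2$. By the von Bahr--Esseen inequality \cite{BE65}, its absolute moment of order $1+\rho/2$ is at most $Cn$. \hfill$\Box$

\begin{lemma}\label{mix}
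For every event $B$,
\[
\PP(W_n\ge x,\,B)\le C\bx\sup_{\mu/A\le\lambda\le A\mu}\PP\big(\xi_n(\lambda)\ge x^2/2-2,\,B\big)+C\delta p.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $V=\sqrt{[S]_n}$. The event $V^2<c_0n$ is negligible by Lemma \ref{low}. If $W_n\ge x$ and $\bx\le\lambda V\le\bx+1$, then $\xi_n(\lambda)\ge x^2/2-(\lambda V-x)^2/2\ge x^2/2-2$. Hence, for $V>0$,
\[
\one\{W_n\ge x\}\le V\int_0^\infty\one\{\bx\le\lambda V\le\bx+1,\ \xi_n(\lambda)\ge x^2/2-2\}\,d\lambda.
\]
If $c_0n\le V^2\le4Kn$, only $\lambda\in[\mu/A,A\mu]$ contribute, and $VA\mu\le C\bx$. This gives the first term. If $V^2>4Kn$, use $V\le2\bx/\lambda$ and Lemma \ref{tilt} with $R=\max\{4Kn,\bx^2/\lambda^2\}$. The contribution is at most
\[
C\bx e^{-x^2/2}\int_0^{A\mu}n\Big(\frac{\lambda}{\bx}\Big)^{2+\rho}\frac{d\lambda}{\lambda}\le C\bx^2n^{-\rho/2}p\le C\delta p.\qquad\Box
\]

The next lemma says that over $L$ steps the change of measure has bounded effect, even on rare events.

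\begin{lemma}\label{short}
Let $T\le n$ and $T'$ be stopping times with $T\le T'\le T+L$, and put $G=\sup_{0\le\lambda\le A\mu}(\xi_{T'}(\lambda)-\xi_T(\lambda))\ge0$. Then for every event $B$,
\[
\EE[e^{8G}\one_B\,|\,\FF_T]\le C\,\PP(B\,|\,\FF_T)+Cn^{-2-a}.
\]
\end{lemma}

\noindent\textbf{Proof.} Put $y_i=A\mu X_i$ and, for $\epsilon\in\{0,1\}$, $f_\epsilon(y)=\epsilon y\one\{|y|\le1\}+\frac12\one\{|y|>1\}$. Since $y-y^2/2\le1/2$, we have $G\le\max_\epsilon\sum_{T<i\le T'}f_\epsilon(y_i)$. Take $\alpha=(\rho/6)\ln n$. For all $y$,
\[
e^{\alpha f_\epsilon(y)}\le1+\alpha\epsilon y+\alpha^2y^2+Ce^{2\alpha}|y|^{2+\rho}.
\]
Also $\alpha^2\mu^2\le1/L$ and $e^{2\alpha}\mu^{2+\rho}\le\mu^2\le1/L$. Thus $\EE[e^{\alpha f_\epsilon(y_i)}|\FF_{i-1}]\le1+C/L$, and optional stopping gives $\EE[e^{\alpha G}|\FF_T]\le C$. Finally,
\[
e^{8G}\one_B\le e^{8z}\one_B+e^{-(\alpha-8)z}e^{\alpha G},
\]
and we take $z=12(2+a)/\rho$. \hfill$\Box$

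\medskip
For $0\le k<n-L$, let $O_k$ be the event that the first cycle longer than $L$ starts at time $k$. Put $O=\bigcup_kO_k$.

\begin{lemma}\label{over}
Let $0\le\lambda\le A\mu$. Then $\EE[D_n(\lambda);O_0]\le CL^{-a}$, and for $k\ge1$ and $B\in\FF_k$,
\[
\EE[D_n(\lambda);O_k\cap B]\le CL^{-1-a}\,\EE[D_k(\lambda);B].
\]
\end{lemma}

\noindent\textbf{Proof.} Since $O_k\in\FF_{k+L}$, Lemma \ref{tilt} lets us replace $D_n$ by $D_{k+L}\le D_ke^G$, where $G$ corresponds to $T=k$ and $T'=k+L$. Now apply Lemma \ref{short}, using $\PP(O_0)\le KL^{-a}$ and $\PP(O_k|\FF_k)\le KL^{-1-a}$ for $k\ge1$. \hfill$\Box$

\section{Proof of Theorem \ref{th1}}\label{pf1}

We set up the comparison in a form that will also serve for Theorem \ref{th2}.

\subsection{The comparison process}

For $T_j<n$, put
\[
T_j'=\min\{T_{j+1},T_j+L,n\},\qquad \tau_j'=T_j'-T_j.
\]
Let $\Delta_jS$ and $\Delta_j[S]$ be the increments of $S$ and $[S]$ from $T_j$ to $T_j'$. Write $\EE_j=\EE[\,\cdot\,|\FF_{T_j}]$ for $j\ge1$, and $\EE_0=\EE$. We allow a bounded part of each increment to be withheld. Let $\zeta_j$, $\eta_j$ and $\omega_j\ge0$ be $\FF_{T_j'}$-measurable and bounded by $C$, with
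\begin{equation}\label{held}
\EE_j\zeta_j=\EE_j\eta_j=0,\qquad \EE_j\big[(\Delta_jS-\zeta_j)^2+\omega_j\big]=\EE_j(\Delta_jS)^2.
\end{equation}
For Theorem \ref{th1} they will all be zero.

For $1\le j\le n$, let
\[
h_j=K+\EE_j\sum_{i=T_j+1}^{T_{n+1}}(X_i^2-1).
\]
By (B2), $0\le h_j\le2K$, and for $1\le j<n$,
\begin{equation}\label{corr}
\EE_j\Big[\sum_{i=T_j+1}^{T_{j+1}}(X_i^2-1)+h_{j+1}-h_j\Big]=0.
\end{equation}
Put $r_0=n$ and $r_{j+1}=n-T_j'+h_{j+1}\one\{T_{j+1}=T_j'<n\}$. Define points $\Xi_j=(s_j,v_j,t_j)$ by $\Xi_0=(0,n,n)$ and
\[
\Xi_{j+1}=\Big(S_{T_j'}-\sum_{i\le j}\zeta_i,\ \ [S]_{T_j'}-\sum_{i\le j}\eta_i+r_{j+1},\ \ \sum_{i\le j}\omega_i+r_{j+1}\Big).
\]
Thus $s_j$ is the current sum, $v_j$ is a forecast of $[S]_n$, and $t_j\ge0$ is the variance still to be added.

Fix $t_*=0$, or $t_*=c_1n$ with a constant $c_1\in(0,1/2]$. Let
\[
\DD=\{(s,v,t):v\ge c_0n,\ t\ge t_*\},\qquad \DD'=\{(s,v,t):v\ge c_0n/2,\ t\ge t_*/2\}.
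\]
Let $J\le n$ be the first $j\ge1$ for which $T_j\ne T_{j-1}'$, or $T_{j-1}'=n$, or $\Xi_j\notin\DD$. In one step $v_j$ and $t_j$ decrease by at most $L+C=o(n)$, so $\Xi_j\in\DD'$ for $j\le J$. Put
\[
\Omega_1=\{\Xi_J\notin\DD\},\qquad \Omega_0=\{T_{J-1}'=n\}\setminus\Omega_1.
\]
Outside $\Omega_0\cup\Omega_1$ we have $\tau_{J-1}>L$, and $O$ occurs. On $\Omega_0$,
\begin{equation}\label{end}
\Xi_J=\Big(S_n-\sum_{j<J}\zeta_j,\ \ [S]_n-\sum_{j<J}\eta_j,\ \ \sum_{j<J}\omega_j\Big).
\end{equation}

\subsection{A majorant}

For a bounded function $f$, put $U_f(s,v,t)=\EE f\big((s+\sqrt tZ)/\sqrt v\big)$. Define
\[
F(w)=\big(1+e^{2\bx(\bx-w)}\big)^{-1},\qquad g=F+p,\qquad H=U_g.
\]
For $\Lambda\ge1$, call a smooth function $u$ on $\DD'$ \emph{$\Lambda$-regular} if $\partial_tu=\frac12\partial_s^2u$ and
\begin{equation}\label{reg}
|\partial_s^i\partial_v^j\partial_t^ku|\le C(\Lambda\mu)^{i+2j+2k}H,\qquad 0\le i+2j+2k\le4.
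\end{equation}

\begin{lemma}\label{maj}
(i) Let $f$ be smooth, with $0\le f\le Cg$ and $|w|^l|f^{(k)}(w)|\le C\Lambda^k\bx^{k+l}g(w)$ for $1\le k\le4$ and $0\le l\le2$. Then $U_f$ is $\Lambda$-regular.

(ii) $H$ is $1$-regular, $H\le2$ and $H(\Xi_0)\le3p$.

(iii) On $\{j<J\}$ we have $H(\Xi_{j+1})\le Ce^{8G_j}H(\Xi_j)$, where $G_j$ is the variable of Lemma \ref{short} for $T=T_j$ and $T'=T_j'$.
\end{lemma}

\noindent\textbf{Proof.} (i) The heat equation holds for $U_f$, so it suffices to treat derivatives in $s$ and $v$. With $w=s/\sqrt v$ and $i+j\ge1$, the derivative $\partial_s^i\partial_v^jf(w)$ is $v^{-i/2-j}$ times a linear combination of the terms $w^lf^{(i+l)}(w)$ with $l\le j$ and $i+l\ge1$. It is therefore at most $C(\Lambda\mu)^{i+2j}g(w)$ in absolute value. Now average over $Z$.

(ii) We have
\begin{equation}\label{F}
\tfrac12e^{-2\bx(\bx-w)^+}\le F(w)\le e^{-2\bx(\bx-w)^+},\qquad |F^{(k)}(w)|\le C\bx^ke^{-2\bx|w-\bx|}.
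\end{equation}
For $|w|\le2\bx$ the last exponential is at most $2F(w)$. For $|w|>2\bx$ its product with $|w|^l$ is at most $C\bx^le^{-\bx^2}\le C\bx^lp$. So (i) applies to $g$ with $\Lambda=1$. Also $\EE e^{-2\bx(\bx-Z)^+}=2p$.

(iii) By (ii), $H$ changes by a bounded factor when $s$ moves by $O(1/\mu)$ and $v,t$ move by $O(1/\mu^2)$ inside $\DD'$. This accounts for $\zeta_j,\eta_j,\omega_j$ and $r_{j+1}-r_j$. It remains to show that $g(w')\le Ce^{8G_j}g(w)$ for
\[
w=\frac{s}{\sqrt v},\qquad w'=\frac{s+\Delta_jS}{\sqrt{v+\Delta_j[S]}},\qquad s\in\mathbb R,\quad v\ge c_0n/2.
\]
If $w'<\bx/2$, then $F(w')\le e^{-\bx^2}\le Cp$. Otherwise put $y=\min\{w',\bx\}$ and $\lambda=y/\sqrt{v+\Delta_j[S]}\le A\mu$. Then
\[
y^2/2\le\lambda(s+\Delta_jS)-\lambda^2(v+\Delta_j[S])/2\le(w^+)^2/2+G_j.
\]
Hence $w^+\ge y-2G_j/y\ge y-4G_j/\bx$, and \eqref{F} gives $F(w')\le2e^{8G_j}F(w^+)$. Finally $F(w^+)\le F(w)+F(0)\le Cg(w)$. \hfill$\Box$

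\subsection{The replacement estimate}

\begin{proposition}\label{lind}
If $u$ is $\Lambda$-regular, then
\[
\big|\EE[u(\Xi_J);\Omega_0]-u(\Xi_0)\big|\le C\Lambda^3\delta p+C\,\PP(\Omega_1).
\]
\end{proposition}

\noindent\textbf{Proof.} \emph{One cycle.} Work on $\{j<J\}$. Write $\Xi_{j+1}-\Xi_j=(\Delta s,\Delta v,\Delta t)$ and $\|\Delta\|=|\Delta s|+|\Delta v|^{1/2}+|\Delta t|^{1/2}$. By \eqref{held} and $\EE_j(\Delta_jS)^2=\EE_j\Delta_j[S]$,
\begin{equation}\label{means}
\EE_j\Delta s=0,\qquad \EE_j\Delta v=\EE_j\big[(\Delta s)^2+\Delta t\big]=e_j:=\EE_j\big[\Delta_j[S]+r_{j+1}-r_j\big].
\end{equation}
Let $j\ge1$ and $\ell=L\wedge(n-T_j)$. The variable in the last expectation agrees with the one in \eqref{corr} unless $\tau_j\ge\ell$. By (B1) and (B2),
\[
|e_j|\le C\,\EE_j\big[\tau_j\one\{\tau_j\ge\ell\}\big]\le C\ell^{-a}.
\]
For $j=0$ we have $|e_0|\le C\,\EE\tau_0'\le C\sum_{i\le L}i^{-a}$. The inequalities of Burkholder and Rosenthal \cite[Chapter 2]{HH80}, together with (B1), give
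\[
\EE_j\|\Delta\|^{2+\rho}\le C\,\EE_j(\tau_j')^{1+\rho/2}.
\]
Since $a>\rho/2$, this is at most $C$ for $j\ge1$ and at most $CL$ for $j=0$.

Define $R$ by
\[
u(\Xi_{j+1})-u(\Xi_j)=\Delta s\,\partial_su+\tfrac12(\Delta s)^2\partial_s^2u+\Delta v\,\partial_vu+\Delta t\,\partial_tu+R,
\]
with the derivatives taken at $\Xi_j$. By \eqref{means} and the heat equation, the four explicit terms have conditional mean $e_j(\partial_vu+\partial_tu)$.

If $\Lambda\mu\|\Delta\|\le1$, then $H\le CH(\Xi_j)$ on the box spanned by $\Xi_j$ and $\Xi_{j+1}$. Taylor's formula and \eqref{reg} give $|R|\le C(\Lambda\mu\|\Delta\|)^3H(\Xi_j)$. If $\Lambda\mu\|\Delta\|>1$, we bound each term separately by \eqref{reg} and Lemma \ref{maj}(iii), and obtain
\[
|R|\le C\big((\Lambda\mu\|\Delta\|)^2+e^{8G_j}\big)H(\Xi_j).
\]
Lemma \ref{short} and Markov's inequality now yield
\[
\EE_j|R|\le C\big((\Lambda\mu)^{2+\rho}\EE_j\|\Delta\|^{2+\rho}+n^{-2-a}\big)H(\Xi_j).
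\]
Altogether,
\begin{equation}\label{step}
|\EE_ju(\Xi_{j+1})-u(\Xi_j)|\le C\Lambda^3\epsilon_{T_j}H(\Xi_j),
\end{equation}
where
\[
\epsilon_0=n\mu^{2+\rho}+\mu^2\sum_{i\le L}i^{-a},\qquad \epsilon_k=\mu^{2+\rho}+\mu^2\big(L\wedge(n-k)\big)^{-a}\quad(1\le k<n).
\]
Since $\mu^2\le1/L$ and $\sum_{i\le L}i^{-a}\le C(L^{1-a}+\ln n)$, we have $\sum_{k<n}\epsilon_k\le C\delta\le C$.

\emph{Summation.} Apply \eqref{step} to $u=H$. It shows that
\[
H(\Xi_{j\wedge J})\prod_{i<j\wedge J}(1+C\epsilon_{T_i})^{-1}
\]
is a supermartingale. The times $T_i$ are distinct, so the product is bounded below by a positive constant. Stopping at the first $j$ with $T_j\ge k$ gives
\begin{equation}\label{apriori}
\sum_j\EE[H(\Xi_j);\,j<J,\ T_j=k]\le Cp,\qquad 0\le k<n.
\end{equation}
Summing \eqref{step} over $j$ and using \eqref{apriori}, we get $|\EE u(\Xi_J)-u(\Xi_0)|\le C\Lambda^3\delta p$.

It remains to remove the complement of $\Omega_0$. Since $|u|\le CH\le C$, the event $\Omega_1$ contributes at most $C\,\PP(\Omega_1)$. By Lemma \ref{maj}(iii), Lemma \ref{short}, (B2) and \eqref{apriori}, the rest contributes at most
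\[
C\sum_j\EE[H(\Xi_{j+1});\,j<J,\ \tau_j>L]\le C(L^{-a}+nL^{-1-a})p\le C\delta p.\qquad\Box
\]

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}.} Take $\zeta_j=\eta_j=\omega_j=0$ and $t_*=0$. Then $v_j\ge\min\{n/2,[S]_{\lfloor n/2\rfloor}\}$, so $\PP(\Omega_1)\le Ce^{-cn}$ by Lemma \ref{low}.

Let $f_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
f_-(w)=f_0(\Lambda\bx(w-x)),\qquad f_+(w)=f_0(\Lambda\bx(w-x)+1).
\]
Then $f_-\le\one_{[x,\infty)}\le f_+$ and $|\EE f_\pm(Z)-\bP(x)|\le Cp/\Lambda$. Since $F\ge c$ on $[x-1/\bx,\infty)$, both functions satisfy the assumptions of Lemma \ref{maj}(i). On $\Omega_0$ we have $U_{f_\pm}(\Xi_J)=f_\pm(W_n)$ by \eqref{end}. Proposition \ref{lind} with $\Lambda=\max\{1,\delta^{-1/4}\}$ gives
\[
|\PP(W_n\ge x,\,\Omega_0)-\bP(x)|\le C\delta^{1/4}p.
\]
By Lemmas \ref{tilt} and \ref{over}, $\EE[D_n(\lambda);O]\le CnL^{-1-a}$. Lemma \ref{mix} and Markov's inequality therefore give
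\[
\PP(W_n\ge x,\,O)\le C\bx^2nL^{-1-a}p+C\delta p.
\]
Since $\Omega_0^c\subset\Omega_1\cup O$, the theorem follows from \eqref{sizes}. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}\label{pf2}

The Markov property lets us withhold a conditionally independent part of the sum, with variance of order $n$. This part replaces the artificial smoothing by $f_\pm$. It also reduces the effect of a long cycle by a factor $\bx$.

\subsection{Cycles and special blocks}

After discarding a $\pi$-null set of states, we may assume that (B1) and the martingale property hold under every $\PP_y$, the law of the chain started at $y$. Put $\sigma^2=\EE X_1^2>0$.

For integers $m$ and $M$, let $\omega(y,y')$ be the variance of $S_m$ given $Y_0=y$, $Y_m=y'$ and $\max_{i\le m}|X_i|\le M$. Set it to zero if the last event has conditional probability zero. Call the block $(k,k+m]$ \emph{special} if
\[
\max_{k<i\le k+m}|X_i|\le M\qquad\text{and}\qquad \omega(Y_k,Y_{k+m})\ge1/M.
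\]

\begin{lemma}\label{cycles}
Let $0<a'<a$. There are $m$, $M$ and a set $\Gamma$ with $\pi(\Gamma)>0$ that have the following properties.

(i) $\inf_{y\in\Gamma}\PP_y((0,m]\text{ is special})>0$.

(ii) Let $T_1<T_2<\cdots$ be the positive multiples of $m$ at which the chain is in $\Gamma$. Then (B2) holds with $a'$ in place of $a$, for some $K$.
\end{lemma}

\noindent\textbf{Proof.} \emph{Minorization.} The total variation distance between $P^k(y,\cdot)$ and $\pi$ is nonincreasing in $k$, so it tends to zero for $\pi$-almost every $y$. By the existence theorem for small sets \cite[Theorem 5.2.1]{MT09}, there are $m_0$, $\epsilon_0>0$ and $\Gamma_0$ with $\pi(\Gamma_0)>0$ such that $P^{m_0}(y,\cdot)\ge\epsilon_0\nu$ for $y\in\Gamma_0$, where $\nu=\pi(\cdot\,|\Gamma_0)$. Iterating, for every multiple $m$ of $m_0$ there is $\epsilon>0$ with
\begin{equation}\label{minor}
P^m(y,\cdot)\ge\epsilon\nu,\qquad y\in\Gamma_0.
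\end{equation}

\emph{Choice of $m$ and $M$.} On the event $\{\mathrm{Var}(S_m|Y_0,Y_m)=0\}$, the sum $S_m$ equals a function of $(Y_0,Y_m)$. Fix $r$ and put $S'=S_{m-r}-S_r$. The law of $(Y_0,S',Y_m)$ is within $2\beta(r)$ of the product of its marginals. So the event has probability at most
\[
\PP(|S_m-S'|>m^{1/4})+\sup_y\PP(|S'-y|\le m^{1/4})+2\beta(r).
\]
As $m\to\infty$, the first term vanishes by Chebyshev's inequality. The second vanishes by the central limit theorem for stationary ergodic martingale differences. Since $r$ is arbitrary, we can fix a multiple $m$ of $m_0$ for which the probability is less than $\pi(\Gamma_0)$.

As $M\to\infty$, $\omega(Y_0,Y_m)\to\mathrm{Var}(S_m|Y_0,Y_m)$ almost surely. Hence for some $M$ and $c$, the set $\Gamma_1$ of $y\in\Gamma_0$ with $\PP_y((0,m]\text{ is special})\ge c$ has positive measure.

\emph{Return times.} Let $(B_k)$ be a stationary sequence of events of positive probability, with mixing coefficients $O(k^{-a})$, and let $\theta$ be the first $k\ge1$ for which $B_k$ occurs. Looking only at $r=\lceil C\ln k\rceil$ equally spaced indices, we get
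\begin{equation}\label{hit}
\PP(\theta>k)\le(1-\PP(B_1))^r+Cr(k/r)^{-a}=O(k^{-a''})\qquad\text{for every }a''<a.
\end{equation}
Applied to $B_k=\{Y_{km}\in\Gamma\}$, this gives the required tail of $T_1$ for any $\Gamma$ of positive measure.

Next let $U_k$ be independent uniform variables, independent of the chain, and take
\[
B_k=\bigg\{Y_{(k-1)m}\in\Gamma_0,\ \ U_k\le\epsilon\,\frac{d\nu}{dP^m(Y_{(k-1)m},\cdot)}(Y_{km})\bigg\}.
\]
At each index $k$ for which $B_k$ occurs, $Y_{km}$ has law $\nu$ and is independent of the earlier values $Y_{im}$, of the earlier events $B_i$, and of that index. By stationarity, $\PP(\theta=k)=\PP(B_1)\PP_\nu(\theta\ge k)$. Thus
\[
\PP_\nu(\theta\ge2k)\le\frac{\PP(\theta>k)}{k\,\PP(B_1)},
\]
and \eqref{hit} gives $\EE_\nu\theta^{1+a'}<\infty$. Choose $\Gamma\subset\Gamma_1$ of positive measure on which $\EE_y\theta^{1+a'}$ is bounded. This proves (i).

Let $\theta_1=\theta,\theta_2,\dots$ be the gaps between successive occurrences, and let the $N$th occurrence be the first at which the chain is in $\Gamma$. Then $T_1\le m(\theta_1+\dots+\theta_N)$. For $i\ge2$,
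\[
\EE_y\big[\theta_i^{1+a'};N\ge i\big]\le(1-\nu(\Gamma))^{i-2}\,\EE_\nu\theta^{1+a'}.
\]
By Minkowski's inequality, $\sup_{y\in\Gamma}\EE_yT_1^{1+a'}<\infty$. This gives the conditional tail bound in (B2).

\emph{Bias.} By \eqref{minor}, the kernel of the chain $(Y_{T_j})_{j\ge1}$ dominates $\epsilon\nu(\cdot\cap\Gamma)$. So this chain converges uniformly and geometrically to its invariant law $\pi(\cdot\,|\Gamma)$. The function $y\mapsto\EE_y\sum_{i\le T_1}(X_i^2-\sigma^2)$ is bounded on $\Gamma$. By Kac's formula its integral over $\Gamma$ is $m(\EE X_1^2-\sigma^2)=0$. Its conditional expectations along $(Y_{T_j})$ therefore decay geometrically, and summing them gives the last bound in (B2). \hfill$\Box$

\medskip
Fix $a'\in(b,a)$ and rename it $a$. Sections \ref{prel} and \ref{pf1} now apply, with the same reductions. Let $\chi_j=1$ if $j\ge1$ and the block $(T_j,T_j+m]$ is special, and let $\chi_j=0$ otherwise.

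\begin{lemma}\label{many}
There is $c_2>0$ such that, for every $k>0$,
\[
\PP\Big(\exists j:\ \sum_{i<j}(\tau_i\wedge L)\ge k,\ \ \sum_{i<j}\chi_i<c_2k\Big)\le e^{1-k/(2L)}.
\]
\end{lemma}

\noindent\textbf{Proof.} For $i\ge1$ we have $\EE_i\tau_i\le C$ and $\EE_i\chi_i\ge c$. So for a large constant $\alpha$,
\[
\EE_ie^{(\tau_i\wedge L-\alpha\chi_i)/L}\le\EE_i\Big[1+\frac{2\tau_i}{L}-\frac{\alpha\chi_i}{2L}\Big]\le1.
\]
Take $c_2=1/(2\alpha)$. On the event in question, $\sum_{1\le i<j}(\tau_i\wedge L-\alpha\chi_i)\ge k/2-L$ for some $j$. The maximal inequality for nonnegative supermartingales concludes the proof. \hfill$\Box$

\medskip
Call the block $(T_j,T_j+m]$ \emph{hidden} if $\chi_j=1$ and $T_j+m\le n$. Let $\GG$ be generated by the values $Y_{km}$, the positions of the hidden blocks, and all $Y_i$ that are not in the interior of a hidden block. Given $(Y_{km})_{k\ge0}$, the interiors of the blocks are independent. Hence, given $\GG$, the interiors of the hidden blocks are independent, and each is a bridge conditioned on $\max|X_i|\le M$.

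For a hidden block, let $\zeta_j$ and $\eta_j$ be its sum and its sum of squares, each centred at its conditional mean given $\GG$, and put $\omega_j=\omega(Y_{T_j},Y_{T_j+m})$. For all other $j$ set $\zeta_j=\eta_j=\omega_j=0$. These variables are bounded. Given $\GG\vee\FF_{T_j}$, the variables $\zeta_j$ and $\eta_j$ are centred and $\zeta_j$ has variance $\omega_j$. Since $\Delta_jS-\zeta_j$ is $\GG$-measurable, \eqref{held} holds. By the strong Markov property, $h_j$ is a function of $Y_{T_j}$. So $\Xi_J$, $\Omega_0$ and the events $O_k$ are $\GG$-measurable.

Take $t_*=c_1n$ with $c_1=\min\{1/2,c_2/(4M)\}$. We claim that
\begin{equation}\label{exit}
\PP(\Omega_1)\le C\delta p.
\end{equation}
Indeed, $v_j\ge\min\{n/2,[S]_{\lfloor n/2\rfloor}\}-|\sum_{i<j}\eta_i|$. By Lemma \ref{low} and Azuma's maximal inequality, $v_j\ge c_0n$ for all $j\le J$ outside an event of probability $Ce^{-cn}$. If $T_{j-1}'\le n/2$, then $t_j\ge n/2$. If $T'_{j-1}>n/2$, Lemma \ref{many} with $k=n/2$ gives $t_j\ge(c_2n/2-1)/M\ge c_1n$, outside an event of probability $e^{1-n/(4L)}$. As $n/L\ge(\bx\ln n)^2$, this proves \eqref{exit}.

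\subsection{The main term}

On $\DD'$ put
\[
z=\frac{x\sqrt v-s}{\sqrt t},\qquad u(s,v,t)=\bP(z).
\]
Considering $w\le0$, $0<w\le\bx$ and $w>\bx$ separately, we see that for each fixed $k\ge0$,
\begin{equation}\label{mills}
|w|^k\varphi(w)\le C\bx^{k+1}\big(\bP(w)+p\big),\qquad w\in\mathbb R.
\end{equation}
Consider a derivative $\partial_s^i\partial_v^j\partial_t^ku$ with $d=i+2j+2k\ge1$. By induction, it is a linear combination of terms $x^{l}z^{l'}\varphi(z)v^{-\alpha}t^{-\alpha'}$ with $l+l'\le d-1$, $\alpha,\alpha'\ge0$ and $\alpha+\alpha'=d/2$. Also $u+p\le CH$, because $F\ge c$ on $[x,\infty)$, and $u$ solves the heat equation. By \eqref{mills}, $u$ is $1$-regular. Proposition \ref{lind} and \eqref{exit} give
\begin{equation}\label{mainterm}
\EE[u(\Xi_J);\Omega_0]=\bP(x)+O(\delta p).
\end{equation}

We next show that on $\Omega_0$, with $(s,v,t)=\Xi_J$,
\begin{equation}\label{cond}
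|\PP(W_n\ge x\,|\,\GG)-\bP(z)|\le Cn\mu^3\big(\bP(z)+p\big).
\end{equation}
All probabilities in the proof of \eqref{cond} are conditional on $\GG$. By \eqref{end}, $S_n=s+\sum\zeta_j$ and $[S]_n=v+\sum\eta_j$, where $v\ge c_0n$ and $c_1n\le t\le Cn$. By Hoeffding's inequality, $|\sum\eta_j|\le\bx\sqrt n\ln n$ outside an event of probability $O(p/n)$. In that case
\[
x\sqrt{[S]_n}=x\sqrt v+\frac{x}{2\sqrt v}\sum\eta_j+O(\bx^2).
\]
The variable $R=\sum(\zeta_j-x\eta_j/(2\sqrt v))$ is a sum of independent, centred, bounded terms, and its variance is $\varsigma^2=t(1+O(\mu))$. So, up to $O(p/n)$, the probability $\PP(W_n\ge x|\GG)$ lies between two probabilities $\PP(R\ge y\varsigma)$ with
\begin{equation}\label{yz}
|y-z|\le C\mu(|z|+\bx).
\end{equation}

Feller's form of Cram\'er's theorem \cite{F43} applies to sums of independent, centred, uniformly bounded variables with total variance of order $n$. It states that
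\[
\PP(R\ge y\varsigma)=\bP(y)\exp\big\{O\big((1+y^3)/\sqrt n\big)\big\},\qquad 0\le y\le c\sqrt n.
\]
We deduce that
\begin{equation}\label{feller}
|\PP(R\ge y\varsigma)-\bP(y)|\le Cn\mu^3\big(\bP(y)+p\big),\qquad y\in\mathbb R.
\end{equation}
For $0\le y\le\bx$ this is immediate, since $n\mu^3=\bx^3/\sqrt n\le1$. For $\bx\le y\le c\sqrt n$, the left side is at most $Cn^{-1/2}y^2\exp\{Cy^3/\sqrt n-y^2/2\}$. If $c$ is small, this function decreases for $y\ge2$, so it is at most $Cn\mu^3p$. For $y<0$ use the Berry--Esseen theorem, and for $y>c\sqrt n$ use Hoeffding's inequality.

Finally, every $w$ between $y$ and $z$ satisfies $\bP(w)+p\le C(\bP(z)+p)$. This is clear if $z<0$. If $0\le z\le2\bx$, then $|w-z|\le C/\bx$ by \eqref{yz}. If $z>2\bx$, then $w\ge\bx$. The mean value theorem, \eqref{yz} and \eqref{mills} now give, for such a $w$,
\[
|\bP(y)-\bP(z)|\le C\mu(|w|+\bx)\varphi(w)\le Cn\mu^3\big(\bP(z)+p\big).
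\]
Together with \eqref{feller}, this proves \eqref{cond}. Since $n\mu^3\le\delta\le C$, \eqref{mainterm} and \eqref{cond} yield
\begin{equation}\label{good}
\PP(W_n\ge x,\,\Omega_0)=\bP(x)+O(\delta p).
\end{equation}

\subsection{Long cycles}

Fix $\lambda\in[\mu/A,A\mu]$, drop it from the notation, and let $N$ be the number of hidden blocks. Given $\GG$, the variable $\xi_n$ is a constant plus $\lambda\sum(\zeta_j-\lambda\eta_j/2)$. Tilt the conditional law by $e^{\xi_n}$. The $N$ summands remain independent and bounded. Their densities change by factors $1+O(\mu)$, so their variances are at least $1/(2M)$. By the Berry--Esseen theorem, $\xi_n$ falls in any unit interval with tilted probability at most $C/(\mu\sqrt N)$. Summing over the intervals $[y+i,y+i+1)$, $i\ge0$, gives
\begin{equation}\label{anti}
\PP(\xi_n\ge y\,|\,\GG)\le\frac{Ce^{-y}}{\mu\sqrt N}\,\EE[D_n\,|\,\GG].
\end{equation}

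Let $B_k\in\FF_k$ be the event that $k=T_j$ for some $j$, that $\tau_i\le L$ for all $i<j$, and that $\sum_{i<j}\chi_i<c_2k$. By the Cauchy--Schwarz inequality and Lemmas \ref{tilt} and \ref{many},
\[
\EE[D_k;B_k]\le Ce^{C\mu^2k-k/(4L)}\le Ce^{-k/(8L)}.
\]
On the $\GG$-measurable event $O_k\setminus B_k$ we have $N\ge c_2k$. We use \eqref{anti} there, and Markov's inequality on $O_0$ and $O_k\cap B_k$. With Lemma \ref{over} this gives
\[
e^{y}\,\PP(\xi_n\ge y,\,O)\le CL^{-1-a}\bigg(L+\sum_{k=1}^n\Big(\frac1{\mu\sqrt k}+e^{-k/(8L)}\Big)\bigg)\le\frac{CnL^{-1-a}}{\bx}.
\]
Taking $y=x^2/2-2$ in Lemma \ref{mix}, we obtain
\[
\PP(W_n\ge x,\,O)\le C\bx\,nL^{-1-a}p+C\delta p.
\]
Combined with \eqref{exit}, \eqref{good} and \eqref{sizes}, this proves Theorem \ref{th2}. \hfill$\Box$

\section{Proof of Theorem \ref{th3}}\label{pf3}

The assertions become stronger as $\kappa$ decreases, so we assume that $\kappa<\min\{1/6,a/(2+2a)\}$. For large $n$, now put
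\[
x=n^\kappa/2,\qquad \mu=x/\sqrt n,\qquad \ell=\lceil(\ln n/\mu)^2\rceil,\qquad I=[0.95\mu,\,0.99\mu].
\]
Then $n\ell^{-1-a}\asymp x^{2+2a}n^{-a}(\ln n)^{-2-2a}\to0$.

In both examples $X_i$ is a fair sign times a predictable size, and all other random choices are independent of the signs. A \emph{unit step} has size $1$. For $\lambda\in I$, let $\PP_\lambda$ have density $\prod_{i\le n}e^{\lambda X_i}/\cosh(\lambda X_i)$. This density is at most $CD_n(\lambda)$, because $n\lambda^4\le1$. It biases the signs and leaves the other choices unchanged.

Under $\PP_\lambda$, the increments of $M_k=S_k-\lambda[S]_k$ are bounded and have conditional means $O(\mu^3)$. By Azuma's inequality, the event
\[
\mathcal A=\big\{|M_{k'}-M_k|\le\tfrac14\sqrt{k'-k}\,\ln n\ \text{ for all }0\le k<k'\le n\big\}
\]
has $\PP_\lambda(\mathcal A^c)\le Ce^{-c(\ln n)^2}$.

A \emph{test} consists of $\ell$ unit steps, and it is passed if their sum is at least $\mu\ell/2$. Under $\PP$ it is passed with probability at most $e^{-(\ln n)^2/8}$. On $\mathcal A$, every test that ends by time $n$ is passed. A long excursion that is entered only after passing a test therefore has almost no effect on the mixing rate.

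\begin{lemma}\label{pigeon}
Let $1/x\le w\le x/2$, and suppose that $\PP_\lambda(|W_n-x|\le w)\ge q$ for all $\lambda\in I$. Then $\mathcal M_n(\kappa)\ge cxq/w$.
\end{lemma}

\noindent\textbf{Proof.} Cover $[x-w,x+w]$ by at most $3xw$ intervals $[y,y+1/x]$ with $|y-x|\le w$. For one of them, the event $B=\{y\le W_n\le y+1/x\}$ satisfies $\int_I\PP_\lambda(B)\,d\lambda\ge c\mu q/(xw)$. On $B$,
\[
\int_{\mathbb R}D_n(\lambda)\,d\lambda=\sqrt{2\pi/[S]_n}\;e^{W_n^2/2}\le Cn^{-1/2}e^{y^2/2}.
\]
Hence $\PP(W_n\ge y)\ge c(q/w)e^{-y^2/2}\ge c(xq/w)\bP(y)$, and $y\le n^\kappa$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of (i).} Take multiples $n_l$ of $4$, with $n_1$ large and $n_{l+1}\ge e^{n_l}$. Let $\ell_l$ be the value of $\ell$ for $n=n_l$, and put $q_l=c_32^{-l}\ell_l^{-1-a}$. When the chain is at rest, it starts an excursion of type $l$ with probability $q_l$. With the remaining probability it makes a unit step and stays at rest. An excursion of type $l$ has the following phases, with $n=n_l$.
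\begin{enumerate}
\item A test. If it is failed, the excursion ends.
\item $n/4$ unit steps. Call their average $\hat\lambda$.
\item $n/4$ steps with $X_i^2=\varsigma^2$. Here $\varsigma^2\in[1,3/2]$ solves $n+(\varsigma^2-1)n/4=x^2/\hat\lambda^2$ if this is possible, and $\varsigma^2=1$ otherwise.
\item $n$ unit steps.
\item $n/4$ steps with $X_i^2=2-\varsigma^2$.
\end{enumerate}
The state records the type, the elapsed time, the running sum or $\varsigma^2$ as needed, and the last increment. The state space is countable. An excursion of type $l$ lasts at most $2n_l$ steps, and its sum of squares equals its length.

Let $\tau$ be the time between successive visits to rest. For small $c_3$,
\[
\EE[\tau^{1+a};\tau>1]\le\sum_lq_l\Big(\ell_l^{1+a}+(2n_l)^{1+a}e^{-(\ln n_l)^2/8}\Big)\le\frac18.
\]
So the chain has a stationary version, which is at rest with probability at least $1/2$. In this version, the first visit to rest comes after time $k/4$ with probability $O(k^{-a})$. By the von Bahr--Esseen inequality, a sum of $k$ independent copies of $\tau-1$ reaches $k/4$ with probability $O(k^{-a})$. Thus, with probability $1-O(k^{-a})$, the chain is at rest at more than half of the times $1,\dots,k$. Two independent copies with this property are at rest together at some time, and they can be coupled from the next step on. Hence $\beta(k)=O(k^{-a})$.

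Fix a large $l$ and put $n=n_l$. Let $B$ be the event that the chain is at rest at time $0$, and that its first excursion of type at least $l$ has type $l$ and starts by time $n/4$. Excursions of lower type last at most $2\ln n$ steps, so there are at least $\lfloor n/(8\ln n)\rfloor$ opportunities to start it. Also $n\sum_{l'\ge l}q_{l'}\to0$ and $2^l\le\ln n$. Therefore
\[
\PP_\lambda(B\cap\mathcal A)\ge cn\ell^{-1-a}(\ln n)^{-2}.
\]
On $B\cap\mathcal A$ the test is passed and $|\hat\lambda-\lambda|\le\ln n/\sqrt n$. So $x^2/\hat\lambda^2\in[n,9n/8]$, and the equation in phase 3 is solvable. Time $n$ falls in phase 4, so $[S]_n=x^2/\hat\lambda^2$ and
\[
W_n=\lambda\sqrt{[S]_n}+M_n/\sqrt{[S]_n}=x+O(\ln n).
\]
Lemma \ref{pigeon} gives $\mathcal M_n(\kappa)\ge cx^{3+2a}n^{-a}(\ln n)^{-C}$, which tends to infinity along $(n_l)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of (ii).} Fix $n$ and put $k_1=\lceil n/2\rceil$. A cycle that starts by time $n/4$ begins with a test with probability $\ell^{-1-a}$. Every other cycle is a single unit step. A failed test ends the cycle. After a passed test, make unit steps until time $k_1$. For $k_1\le k\le n$ define
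\[
\hat\lambda_k=S_k/[S]_k,\qquad V_k=\sqrt{[S]_k+n-k},\qquad R_k=\hat\lambda_kV_k,
\]
so that $R_n=W_n$. For $k_1\le k<n$, take $X_{k+1}^2=3/2$ if $R_k\le x$, and $X_{k+1}^2=1/2$ otherwise. End the cycle with $n-k_1$ steps whose squares are $2-X_{k_1+1}^2,\dots,2-X_n^2$.

The sum of squares of each cycle equals its length, and
\[
\PP(\tau_j>k\,|\,\FF_{T_j})\le\ell^{-1-a}\one\{k<\ell\}+e^{-(\ln n)^2/8}\one\{k<2n\}\le Ck^{-1-a}.
\]
So (B1) and (B2) hold with $K$ independent of $n$.

With $\PP_\lambda$-probability at least $cn\ell^{-1-a}$, a test starts by time $n/4$ and $\mathcal A$ occurs. On this event the test is passed. Since $\hat\lambda_k=\lambda+M_k/[S]_k$, we have for $k_1\le k\le n$
\[
|\hat\lambda_k-\lambda|\le C\frac{\ln n}{\sqrt n},\qquad |\hat\lambda_n-\hat\lambda_k|\le C\frac{\sqrt{n-k}\,\ln n}{n}.
\]
In particular $R_{k_1}=\lambda\sqrt n+O(\ln n)<x$. On the other hand, $R_k\le x$ cannot hold for all $k$, since then $V_n^2\ge5n/4-1$ and $R_n\ge1.06x-C\ln n$.

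So there is a last $k<n$ for which exactly one of $R_k$ and $R_n$ exceeds $x$. Put $d=n-k$. If $R_n>x$, then $V_n^2-V_k^2=1-d/2$, and
\[
0<R_n-x\le\hat\lambda_n(V_n-V_k)+(\hat\lambda_n-\hat\lambda_k)V_k\le\frac{x(C-cd)}{n}+C\sqrt{\frac dn}\,\ln n\le C\frac{(\ln n)^2}{x}.
\]
The case $R_n\le x$ is symmetric. Lemma \ref{pigeon} with $w=C(\ln n)^2/x$ gives
\[
\mathcal M_n(\kappa)\ge cx^{4+2a}n^{-a}(\ln n)^{-C}\to\infty.\qquad\Box
\]

\end{document}
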